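\documentclass[a4paper,fleqn,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\optstep}[1]{\xrightarrow{(#1)}}
\newcommand{\ssteps}{\twoheadrightarrow}
\newcommand{\psteps}{\rightarrow^{+}}
\newcommand{\edge}{\rightsquigarrow}
\newcommand{\R}{\mathrel{\mathcal{R}}}
\newcommand{\Rs}{\mathcal{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bis}[1]{\mathrel{\underline{\leftrightarrow}{}_{b}^{#1}}}
\newcommand{\bbd}{\bis{\Delta}}
\newcommand{\bbw}{\bis{\Delta_4}}
\newcommand{\ccd}{\equiv_c^{\Delta}}
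\newcommand{\BB}{\mbox{BB$^{\Delta}$}}
\newcommand{\D}[1]{\textup{(D$_{#1}$)}}
\newcommand{\DD}{\textup{(D)}}
\newcommand{\T}{\textup{(T)}}
\newcommand{\until}[1]{\mathbin{\langle #1\rangle}}
\newcommand{\jb}[1]{\mathbin{#1}}
\newcommand{\Div}{\widehat{\Delta}}

\title{Branching Bisimilarity with Explicit Divergence\\
       via Strongly Connected Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Van Glabbeek, Luttik and Tr\v{c}ka showed that the relational and
  coloured-trace definitions of branching bisimilarity with explicit
  divergence agree, and yield an equivalence with the stuttering
  property. We give a short proof of this theorem, for arbitrary
  labelled transition systems and all six of their divergence
  conditions. It colours the states by the strongly connected
  components of a single graph. The modal characterisations follow.
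\end{abstract}

\section{Introduction}\label{sec:intro}

Branching bisimilarity \cite{GW96} compares processes while
disregarding internal steps that leave their behaviour unchanged. It
even disregards infinite sequences of such steps, which is
inappropriate when liveness matters. \emph{Branching bisimilarity with
explicit divergence} (\BB) is the refinement that records these
sequences. It was defined by means of coloured traces in \cite{GW96},
and by means of bisimulation relations and of a modal logic in
\cite{Gla93}.

That these definitions agree was proved by van Glabbeek, Luttik and
Tr\v{c}ka \cite{GLT09}. The hard part is to show that the relational
definition gives a transitive relation with the \emph{stuttering
property}. Basten's method \cite{Bas96} of composing bisimulations
does not apply directly, because composition does not preserve the
divergence condition. In \cite{GLT09} that condition is therefore
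exchanged for a compositional one. The resulting bisimilarity is shown
to be an equivalence, and is identified with the original one with the
help of a \emph{stuttering closure}. Only then are coloured traces
considered. Altogether this takes a proposition, eleven lemmas and
four theorems. Later accounts quote the result \cite{GLS20,Lut20}, and
the survey \cite{Lut20} calls its proof ``surprisingly involved''. The
analysis of divergence by Liu, Yu and Zhang \cite{LYZ17} also passes
through an auxiliary kind of bisimulation, called \emph{complete} (see
the account in \cite{WFL24}).

We reverse the order of the argument. Form the directed graph whose
edges are the $\tau$-transitions and the pairs of bisimilar states,
and colour every state by its strongly connected component. Having the
same colour is an equivalence with the stuttering property \emph{by
construction}. Moreover, two states of the same colour are joined by a
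walk within that colour. To check that they have the same coloured
traces and the same ability to diverge, it is thus enough to look at
one edge at a time. This check is all the work that is needed. We
never compose bisimulations, or prove that a union or closure of
bisimulations satisfies a relational divergence condition directly.
Those conditions are recovered at the end, from the colouring.

The construction has several antecedents. The closest is the
stuttering closure of \cite{GLT09}, which accounts for certain closed
walks in our graph (Remark~\ref{rem:closure}). The same configuration
appears in the X-property of De Nicola, Montanari and Vaandrager
\cite{DMV90}. Contracting the strongly connected components of the
$\tau$-transitions alone is a standard algorithmic step \cite{GV90},
and Geuvers and Golov \cite{GG25} obtain branching bisimilarity,
without divergence, as the symmetric part of a preorder. What is new,
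to our knowledge, is to take the components of the combined graph as
the colouring before anything is known about bisimilarity. Routine
arguments shared with earlier work are credited where they occur. No
result from the literature is assumed.

Section~\ref{sec:defs} contains the definitions, and
Section~\ref{sec:easy} the easy passage from colourings to
bisimulations. In Section~\ref{sec:main} we construct the colouring
and prove the main result, Theorem~\ref{thm:main}, with its
corollaries. Section~\ref{sec:modal} derives the modal
characterisations. The translation between modal logics that is also
given in \cite{GLT09} is independent of these results, and we do not
revisit it.

\section{Branching bisimilarity with explicit divergence}\label{sec:defs}

Fix a set $A$ of actions containing $\tau$, a set $S$ of states, and a
transition relation ${\rightarrow}\subseteq S\times A\times S$. No
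finiteness or countability assumptions are made. The notation is that
of \cite{GLT09}. Thus $s\optstep{a}s'$ means that $s\step{a}s'$, or
that $a=\tau$ and $s=s'$. The relations $\psteps$ and $\ssteps$ stand
for one or more, respectively zero or more, $\tau$-transitions. A
\emph{path} is a finite sequence of consecutive transitions
$s_0\step{a_1}\cdots\step{a_n}s_n$ with $n\geq0$. A \emph{divergence
from $s$} is a sequence $(s_k)_{k\in\omega}$ with $s_0=s$ and
$s_k\step{\tau}s_{k+1}$ for all $k$.

\paragraph{Relational characterisations}

A \emph{branching bisimulation} is a symmetric relation $\Rs$ on $S$
with the following property.
\begin{itemize}
\item[\T] If $s\R t$ and $s\step{a}s'$, then
  $t\ssteps t''\optstep{a}t'$ for some $t'',t'$ with $s\R t''$ and
  $s'\R t'$.
\end{itemize}
Six divergence conditions are studied in \cite{GLT09}. Each is
required for all $s\R t$ and all divergences $(s_k)_{k\in\omega}$ from
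$s$.
\begin{itemize}\itemsep 0pt
\item[\DD] If $s_k\R t$ for all $k$, there is a divergence
  $(t_\ell)_{\ell\in\omega}$ from $t$ with $s_k\R t_\ell$ for all
  $k,\ell$.
\item[\D0] If $s_k\R t$ for all $k$, there is a $t'$ with
  $t\step{\tau}t'$ and $s_k\R t'$ for all $k$.
\item[\D1] If $s_k\R t$ for all $k$, there is a $t'$ with
  $t\step{\tau}t'$ and $s_k\R t'$ for some $k$.
\item[\D2] There is a $t'$ with $t\step{\tau}t'$ and $s_k\R t'$ for
  some $k$.
\item[\D3] There is a divergence $(t_\ell)_{\ell\in\omega}$ from $t$
  such that for each $\ell$ some $k$ has $s_k\R t_\ell$.
\item[\D4] If $s_k\R t$ for all $k$, there is a $t'$ with
  $t\psteps t'$ and $s_k\R t'$ for some $k$.
\end{itemize}
By inspection,
\begin{equation}\label{eq:implications}
  \DD\Rightarrow\D0\Rightarrow\D1\Rightarrow\D4
  \qquad\text{and}\qquad
  \D3\Rightarrow\D2\Rightarrow\D1 .
\end{equation}

\begin{definition}[\cite{Gla93,GLT09}]
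  States $s$ and $t$ satisfy $s\bbd t$ if they are related by some
  branching bisimulation satisfying \DD. For $0\leq i\leq4$, the
  relation $\bis{\Delta_i}$ is defined likewise from \D{i}.
\end{definition}

\paragraph{Coloured-trace characterisation}

A \emph{colouring} is an equivalence relation $\C$ on $S$, and the
class $\C(s)$ is the \emph{colour} of $s$. Call a transition
$s\step{a}s'$ \emph{inert} if $a=\tau$ and $\C(s)=\C(s')$. The
\emph{coloured trace} $\C(\pi)$ of a path
$\pi=s_0\step{a_1}\cdots\step{a_n}s_n$ consists of $\C(s_0)$, followed
by $a_i,\C(s_i)$ for each non-inert transition $s_{i-1}\step{a_i}s_i$,
in order. Equivalently, one replaces states by colours and shortens
every block $C,\tau,C,\dots,\tau,C$ to $C$. The coloured traces of a
state are those of the paths starting in it. A state $s$ is
\emph{$\C$-divergent} if some divergence from $s$ stays within
$\C(s)$.

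\begin{definition}[\cite{GW96}]
  A colouring $\C$ is \emph{consistent} if equally coloured states
  have equal sets of coloured traces. It \emph{preserves divergence}
  if in each colour either all states or no states are
  $\C$-divergent. States $s$ and $t$ satisfy $s\ccd t$ if some
  consistent, divergence preserving colouring gives them the same
  colour.
\end{definition}

\section{Colourings are bisimulations}\label{sec:easy}

We begin with the easy direction, which only unfolds the definitions.
For \T{} and \DD{} the argument is the one in \cite{GLT09}.

\begin{lemma}\label{lem:easy}
  A consistent, divergence preserving colouring $\C$ satisfies \T{}
  and all six divergence conditions.
\end{lemma}
\begin{proof}
  Let $\C(s)=\C(t)$. For \T, let $s\step{a}s'$. If this transition is
  inert, take $t''=t'=t$. Otherwise $\C(s),a,\C(s')$ is a coloured
  trace of $s$, and so of $t$. A path from $t$ with this trace begins
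  with inert transitions followed by a transition $t''\step{a}t'$ from
  $\C(s)$ to $\C(s')$, as required.

  Now let $(s_k)_{k\in\omega}$ be a divergence from $s$. If it stays
  within $\C(s)$, then $s$, and hence $t$, is $\C$-divergent. This
  gives \DD, and also \D2 for this divergence. If not, let $s_k$ be
  its first state outside $\C(s)$. Then $t$ has a path with coloured
  trace $\C(s),\tau,\C(s_k)$, whose first transition is a
  $\tau$-transition into $\C(s)$ or $\C(s_k)$. So \D2 holds in both
  cases. Applying \D2 repeatedly, each time to the tail of the
  divergence that starts in the state $s_k$ just found, gives \D3. The
  other conditions follow by \eqref{eq:implications}.
\end{proof}

\noindent
The converse fails, even for a bisimulation that happens to be an
equivalence.

\begin{example}\label{ex:inconsistent}
  Take the transitions $p\step{\tau}q\step{\tau}r\step{\tau}q$ and
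  $r\step{a}z$, with $a\neq\tau$. The equivalence with classes
  $\{p,r\}$, $\{q\}$ and $\{z\}$ satisfies \T, and it satisfies \DD{}
  vacuously. It is not consistent, since $\{p,r\},a,\{z\}$ is a
  coloured trace of $r$ but not of $p$. The remedy is to merge $\{q\}$
  with $\{p,r\}$, because $q$ lies on a $\tau$-path between related
  states. The next construction performs all such mergers at once.
\end{example}

\section{\texorpdfstring{\BB}{BB-Delta} is an equivalence with the
  stuttering property}\label{sec:main}

We start from $\bbw$, which by \eqref{eq:implications} contains the
other five bisimilarities. A branching bisimulation satisfying \D4
will be called a \emph{witness}. So $\bbw$ is the union of all
witnesses, and in particular it is symmetric. We shall find a
consistent, divergence preserving colouring that contains it.

\subsection{The component colouring}

\begin{definition}\label{def:K}
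  Put $s\edge t$ if $s\step{\tau}t$ or $s\bbw t$. The \emph{component
  colouring} $\K$ is given by
  \[
    \K(s)=\K(t)\quad\text{iff}\quad s\edge^{*}t\ \text{ and }\ t\edge^{*}s ,
  \]
  where $\edge^{*}$ is the reflexive-transitive closure of $\edge$.
\end{definition}

\noindent
This is an equivalence, its classes being the strongly connected
components of the graph $(S,\edge)$. In the rest of this section,
colours and inertness refer to $\K$.

\begin{lemma}\label{lem:K}\leavevmode
  \begin{enumerate}\itemsep 0pt
  \item[\textup{(i)}] States related by a witness have the same colour.
  \item[\textup{(ii)}] If $u_0\edge\cdots\edge u_n$ and
    $\K(u_0)=\K(u_n)$, then all $u_i$ have the same colour.
  \item[\textup{(iii)}] Suppose that a property of states passes from
    $s$ to $t$ whenever there is an inert transition $t\step{\tau}s$,
    and whenever $s\R t$ for a witness $\Rs$. Then it passes from $s$
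    to $t$ whenever $\K(s)=\K(t)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Part (i) holds because witnesses are symmetric, and (ii) because
  $u_0\edge^{*}u_i\edge^{*}u_n\edge^{*}u_0$. For (iii), take a walk
  $t=u_0\edge\cdots\edge u_n=s$. By (ii), each of its edges is an
  inert transition or a pair in a (symmetric) witness. So the property
  passes from $u_n$ back to $u_0$.
\end{proof}

\subsection{The component colouring is consistent and preserves divergence}

We apply Lemma~\ref{lem:K}(iii) to two kinds of property: having a
given coloured trace, and being $\K$-divergent. Both pass from $s$ to
$t$ when $t\step{\tau}s$ is inert, by putting this transition in front
of the path or divergence from $s$. It therefore remains to treat the
case that $s\R t$ for a witness $\Rs$.

\begin{lemma}\label{lem:consistent}
  The colouring $\K$ is consistent.
\end{lemma}
\begin{proof}
  Let $\Rs$ be a witness. We show, by induction on the length of
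  $\pi$, that whenever $s\R t$ and $\pi$ is a path from $s$, there is
  a path $\rho$ from $t$ with $\K(\rho)=\K(\pi)$. For length $0$ this
  is Lemma~\ref{lem:K}(i).

  Let $\pi$ consist of $s\step{a}s'$ followed by $\pi'$. By \T{} we
  have $t\ssteps t''\optstep{a}t'$ with $s\R t''$ and $s'\R t'$, and
  by induction there is a path $\rho'$ from $t'$ with
  $\K(\rho')=\K(\pi')$. Let $\rho$ be $t\ssteps t''\optstep{a}t'$
  followed by $\rho'$. By Lemma~\ref{lem:K}(i),
  $\K(t)=\K(s)=\K(t'')$ and $\K(s')=\K(t')$. So by
  Lemma~\ref{lem:K}(ii) all transitions in $t\ssteps t''$ are inert.
  If the step $t''\optstep{a}t'$ is a transition, it has the same
  label and the same colours at its ends as $s\step{a}s'$. If it is
  not, then $a=\tau$ and $t''=t'$, so $s\step{a}s'$ is inert. In both
  cases $\K(\rho)=\K(\pi)$.
\end{proof}

\noindent
The case distinction in the next proof also occurs in
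\cite[Section~4.4]{GLT09} and \cite[Section~2]{Lut20}.

\begin{lemma}\label{lem:divergence}
  The colouring $\K$ preserves divergence.
\end{lemma}
\begin{proof}
  Let $s\R t$ for a witness $\Rs$, and let $(s_k)_{k\in\omega}$ be a
  divergence from $s$ within $\K(s)$. Put
  \[
    U=\{u\in S\mid s_k\R u\text{ for some }k\} .
  \]
  Then $t\in U$, and $U\subseteq\K(s)$ by Lemma~\ref{lem:K}(i). We
  claim that for each $u\in U$ there is a $u'\in U$ with
  $u\psteps u'$. Say $s_k\R u$. If $s_j\R u$ for all $j\geq k$, apply
  \D4 to $(s_j)_{j\geq k}$. Otherwise there is a $j$ such that
  $s_j\R u$ but not $s_{j+1}\R u$. Then \T{} gives $u\ssteps u'$ with
  $s_{j+1}\R u'$. Necessarily $u'\neq u$, so $u\psteps u'$.

  The claim yields $t=u_0\psteps u_1\psteps\cdots$ with all $u_i$ in
  $U\subseteq\K(s)$. By Lemma~\ref{lem:K}(ii), the states passed in
  between lie in $\K(s)$ too. Hence $t$ is $\K$-divergent.
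\end{proof}

\subsection{The characterisations coincide}

\begin{theorem}\label{thm:main}
  The relations $\bbd$, $\bis{\Delta_0},\dots,\bis{\Delta_4}$ and
  $\ccd$ are all equal to $\K$.
\end{theorem}
\begin{proof}
  Let $\sim$ be any of the six bisimilarities. Then
  \[
    {\bbw}\ \subseteq\ \K\ \subseteq\ {\ccd}\ \subseteq\ {\sim}\
    \subseteq\ {\bbw} .
  \]
  The four inclusions hold, in this order, by Lemma~\ref{lem:K}(i), by
  Lemmas~\ref{lem:consistent} and~\ref{lem:divergence}, by
  Lemma~\ref{lem:easy}, and by \eqref{eq:implications}.
\end{proof}

\begin{corollary}\label{cor:stuttering}
  The relation $\bbd$ is an equivalence. It has the stuttering
  property: if $t_0\step{\tau}\cdots\step{\tau}t_n$, $s\bbd t_0$ and
  $s\bbd t_n$, then $s\bbd t_i$ for all $i\leq n$.
\end{corollary}
\begin{proof}
  Both statements hold for $\K$, the second by Lemma~\ref{lem:K}(ii).
\end{proof}

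\begin{corollary}\label{cor:largest}
  The relation $\bbd$ is the coarsest consistent, divergence
  preserving colouring. For each of the six divergence conditions, it
  is the largest branching bisimulation satisfying that condition.
\end{corollary}
\begin{proof}
  By Lemmas~\ref{lem:consistent}, \ref{lem:divergence}
  and~\ref{lem:easy}, $\K$ is such a colouring and such a
  bisimulation. By Theorem~\ref{thm:main} it equals $\bbd$ and
  contains all the others.
\end{proof}

\noindent
The proof of Theorem~\ref{thm:main} applies unchanged to any further
divergence condition that follows from \DD{} or from \D3, and implies
\D4. It thus covers the interpolants mentioned in \cite{GLT09} as
well.

\begin{remark}\label{rem:closure}
  For a symmetric relation $\Rs$, the stuttering closure of
  \cite{GLT09} relates $s$ and $t$ if they lie on a closed walk of the
  form
  \[
    s\ssteps s^{\sharp}\R t^{\flat}\ssteps t\ssteps t^{\sharp}\R
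    s^{\flat}\ssteps s .
  \]
  Such a walk uses exactly two $\Rs$-edges, and the closure need not
  be transitive. Definition~\ref{def:K} allows any number of such
  edges, taken from any witnesses. This makes a separate proof of
  transitivity unnecessary, and by Lemma~\ref{lem:K}(iii) the longer
  walks cost nothing.
\end{remark}

\section{Modal characterisations}\label{sec:modal}

For completeness we derive the modal characterisations of
\cite{Gla93,GLT09}, by the usual method of Hennessy and Milner
\cite{HM85}, which is also the one used in \cite{GLT09}. Formulas are
built with negation, conjunction of arbitrary sets of formulas ($\top$
being the empty conjunction), and the following two modalities.
\begin{itemize}\itemsep 0pt
\item $s\models\varphi\until{a}\psi$ iff
  $s=s_0\step{\tau}\cdots\step{\tau}s_n\optstep{a}s'$ for some
  $n\geq0$, some states $s_0,\dots,s_n$ satisfying $\varphi$, and some
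  $s'$ satisfying $\psi$.
\item $s\models\Div\varphi$ iff all states of some divergence from $s$
  satisfy $\varphi$.
\end{itemize}
The just-before and divergence modalities of \cite{Gla93} are
definable from these, as
\[
  \varphi\jb{a}\psi=\top\until{\tau}(\varphi\until{a}\psi)
  \qquad\text{and}\qquad
  \Delta\varphi=\top\until{\tau}\Div\varphi .
\]
Explicitly, $s\models\varphi\jb{a}\psi$ iff
$s\ssteps s''\optstep{a}s'$ for some $s''\models\varphi$ and
$s'\models\psi$, and $s\models\Delta\varphi$ iff $s\ssteps s'$ for
some $s'\models\Div\varphi$. Call a formula \emph{basic} if it is
built with negation, conjunction and these two derived modalities
only.

\begin{theorem}\label{thm:modal}
  If $s\bbd t$, then $s$ and $t$ satisfy the same formulas. If $s$ and
  $t$ satisfy the same basic formulas, then $s\bbd t$.
\end{theorem}
\begin{proof}
  The first statement is proved by induction on the formula, the
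  Boolean cases being immediate. Let $s\bbd t$. If
  $s\models\Div\varphi$, then $t\models\Div\varphi$ by \D3
  (Corollary~\ref{cor:largest}) and induction. Suppose that
  $s=s_0\step{\tau}\cdots\step{\tau}s_n\optstep{a}s'$ shows
  $s\models\varphi\until{a}\psi$. Matching its transitions one after
  another by \T{} gives $t\ssteps t''\optstep{a}t'$ with $s'\bbd t'$.
  By the stuttering property, every state on the path from $t$ to
  $t''$ is equivalent to some $s_i$. So $t\models\varphi\until{a}\psi$
  by induction.

  For the second statement, write $u\approx v$ if $u$ and $v$ satisfy
  the same basic formulas. By Theorem~\ref{thm:main} it suffices to
  show that $\approx$ is a witness. Given $u$, choose for each
  $v\not\approx u$ a basic formula that is true in $u$ and false in
  $v$, and let $\chi_u$ be the conjunction of these. Then
  $v\models\chi_u$ iff $v\approx u$. Let $s\approx t$. If
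  $s\step{a}s'$, then $s$, and hence $t$, satisfies
  $\chi_s\jb{a}\chi_{s'}$, which gives \T. If $(s_k)_{k\in\omega}$ is
  a divergence from $s$ with $s_k\approx t$ for all $k$, then $s$, and
  hence $t$, satisfies $\Delta\chi_s$. So $t\psteps t'$ for some
  $t'\approx s_0$, which gives \D4.
\end{proof}

\noindent
The until modality $\until{\hat a}$ of \cite{DV95} agrees with
$\until{a}$ for $a\neq\tau$, while $\varphi\until{\hat\tau}\psi$ is
equivalent to $\psi\vee(\varphi\until{\tau}\psi)$. Conversely,
$\varphi\until{\tau}\psi$ is equivalent to
$\varphi\wedge(\varphi\until{\hat\tau}\psi)$. Also, $\Delta\varphi$ is
equivalent to $\top\jb{\tau}\Div\varphi$. So any one of the three
action modalities, combined with either $\Delta$ or $\Div$, gives a
logic that expresses all basic formulas and is expressible in the full
logic above. By Theorem~\ref{thm:modal}, each of these six logics
characterises \BB.

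\end{document}
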